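\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\SG{{\rm SG}}
\numberwithin{equation}{section}
\title[Non-uniqueness for forced NLS]{Non-uniqueness below the Sobolev threshold \\ for the forced NLS on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The nonlinear Schr\"odinger equation on the Sierpi\'nski gasket, with a force in $L^1_tH^s$, is well posed just above the Sobolev threshold $s=\log 3/\log 5$. We show that uniqueness fails at every lower regularity, for every odd power and for both signs. In the cubic case, solutions are unique if and only if $s\geq\log 3/\log 5$. For the equation without force we prove the failure of uniform continuity conjectured by Alonso Ruiz and Staffilani.
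\end{abstract}
\maketitle

\section{Introduction}
The spectrum of the Laplacian on the Sierpi\'nski gasket (SG) was determined by Fukushima and Shima~\cite{FS92}. It contains large gaps~\cite{Str05}, and Alonso Ruiz~\cite{AR21} proved that it contains no small ones: distinct eigenvalues are never closer than the first two. The same paper proposes the intervals between the large gaps as dyadic blocks for eigenfunction estimates. Separated frequencies and dyadic decompositions are basic tools for dispersive equations on the circle. It is thus natural to ask how rough a solution of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{E:NLS}
i\partial_tu+\Delta u=\iota|u|^{2k}u+f,\qquad u(0)=u_0,\qquad \iota=\pm1,\quad k\in\{1,2,\dots\},
\end{equation}
on $\SG$ can be and still be determined by $u_0$ and $f$.

\medskip

The benchmark is the exponent
\[
\nu:=\frac{d_S}{2}=\frac{\log 3}{\log 5},
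\]
above which $H^s$ embeds in $L^\infty$. On manifolds, Strichartz estimates go well below the corresponding threshold. The cubic equation is well posed in $L^2$ on the circle~\cite{Bou93} and in $H^s$, $s>1/2$, on compact surfaces~\cite{BGT04}, and both arguments admit a force in $L^1_tH^s$.

\medskip

Alonso Ruiz and Staffilani~\cite{ARS25} discovered that localized eigenfunctions prevent any such gain on $\SG$. For $f=0$ and $0<s<\nu$ they showed that the flow map is not of class $C^{2k+1}$. This excludes a construction by iteration, but not well-posedness. They conjectured that the flow is not uniformly continuous, and asked about local well-posedness of the cubic equation for $\nu/2<s<\nu$.

\medskip

Theorem~\ref{T:main} shows that, once forces in $L^1_tH^s$ are admitted, there is no well-posedness of any kind below $\nu$: \emph{uniqueness itself fails}. This happens for every smooth datum, with arbitrarily small forces, and also for the defocusing cubic equation, whose scaling exponent $\nu-1$ is negative. Both solutions have finite energy at all positive times and are limits of finite energy solutions. Theorem~\ref{T:unforced} proves the conjecture of~\cite{ARS25} for $f=0$. Uniqueness for $f=0$ is \emph{not} decided here.

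\medskip

The idea of choosing a force that sustains an unstable background comes from Vishik's work on the Euler equations~\cite{Vis18}; see also~\cite{ABC22} and, for a dyadic model, \cite{FK21}. The picture of an error that travels from infinitely small scales to large ones in finite time is due to Lorenz~\cite{Lor69}. For NLS on the circle, Christ~\cite{Chr05} constructed non-unique generalized solutions, without force, at negative regularity. Our background is not self-similar, and we do not analyze the spectrum of its linearization. It consists of short localized pulses chosen by feedback. They amplify a perturbation at one scale and then hand it to the next larger scale.

\medskip

Section~\ref{S:prel} collects the facts needed about $\SG$ and treats $s\geq\nu$. Section~\ref{S:below} contains the two theorems and their proofs, and Section~\ref{S:end} lists some remaining questions.

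\section{Preliminaries and useful facts}\label{S:prel}
Let $\mu$ be the standard probability measure and $\mathcal E$ the standard energy on $\SG$, see~\cite{Kig01}. For a word $\omega$ of length $m$, the similarity $\Psi_\omega$ maps $\SG$ onto a cell of measure $3^{-m}$. We write $A=-\Delta$, with either Neumann or Dirichlet conditions on the set $V_0$ of corners, and $H^s={\rm dom}\,(1+A)^{s/2}$. The norm of $L^2(\mu)$ is $\|\cdot\|$, and $\langle g,h\rangle=\int g\bar h\,d\mu$.

\subsection{Sobolev spaces}
The heat kernel satisfies $p_t(x,x)\leq Ct^{-\nu}$ for $t\leq1$~\cite{BP88}. Hence
\begin{equation}\label{E:Bernstein}
\|g\|_\infty\leq C\Lambda^{\nu/2}\|g\|\qquad\text{if }g=\mathbf 1_{[0,\Lambda]}(A)g,\quad\Lambda\geq1.
\end{equation}
Summing over dyadic blocks gives $H^s\subset C(\SG)$ for $s>\nu$. After interpolation with $L^2$, the Cauchy--Schwarz inequality also gives
\begin{equation}\label{E:Lp}
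\|g\|_{L^p}\leq C\Big(\sum_{m\geq0}5^{-2m\nu/p}\Big)^{1/2}\|g\|_{H^\nu}\leq C\sqrt p\,\|g\|_{H^\nu},\qquad 2\leq p<\infty.
\end{equation}
For $0<s\leq1$ the operator $A^s$ is associated with a Dirichlet form, by subordination. Therefore~\cite[Theorem 1.4.2]{FOT11}
\begin{equation}\label{E:product}
\|gh\|_{H^s}\leq C\big(\|g\|_\infty\|h\|_{H^s}+\|h\|_\infty\|g\|_{H^s}\big).
\end{equation}

\subsection{Localized eigenfunctions}
Let $\mathcal O\subset L^2$ be the space of functions that are odd under each of the three reflections of $\SG$. It is nontrivial and reduces $A$, and $A$ is strictly positive on it. Define $S_\omega g$ as $g\circ\Psi_\omega^{-1}$ on $\Psi_\omega(\SG)$ and as zero elsewhere. The next lemma is the construction of Barlow and Kigami~\cite{BK97}.

\begin{lemma}\label{L:rescale}
If $g\in\mathcal O\cap H^2$ and $\omega$ has length $m$, then $S_\omega g\in H^2$ and $AS_\omega g=5^mS_\omega Ag$.
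\end{lemma}
\begin{proof}
Continuous functions in $\mathcal O$ vanish on $V_0$, so $S_\omega g\in H^1$. For $h\in H^1$, let $h_{\mathcal O}$ be the projection of $h\circ\Psi_\omega$ onto $\mathcal O$. Then
\[
\mathcal E(S_\omega g,h)=(5/3)^m\mathcal E(g,h_{\mathcal O})=(5/3)^m\langle Ag,h_{\mathcal O}\rangle=5^m\langle S_\omega Ag,h\rangle.\qedhere
\]
\end{proof}

Fix an eigenvalue $\lambda$ of $A$ on $\mathcal O$. Among the real normalized eigenfunctions in $\mathcal O$ with this eigenvalue, let $\phi$ maximize $q:=\int\phi^{2k+2}d\mu$. By Lagrange multipliers, $\phi^{2k+1}-q\phi\in\mathcal O$ is orthogonal to the eigenspace. Since $\lambda$ is isolated in the spectrum, there is a real $\chi\in\mathcal O\cap H^2$ with
\begin{equation}\label{E:chi}
\phi^{2k+1}=q\phi+(A-\lambda)\chi.
\end{equation}
Fix a word $\omega$, of length $j\geq1$, such that $|\phi|\geq c>0$ on $\Psi_\omega(\SG)$. Set
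\begin{gather*}
K_n=\Psi_\omega^n(\SG),\qquad\Lambda_n=5^{jn},\qquad\lambda_n=\lambda\Lambda_n,\\
\phi_n=S_\omega^n\phi,\qquad e_n=\Lambda_n^{\nu/2}\phi_n,\qquad\chi_n=\Lambda_n^{\nu/2-1}S_\omega^n\chi.
\end{gather*}
By Lemma~\ref{L:rescale}, $e_n$ is a normalized eigenfunction with eigenvalue $\lambda_n$, supported in $K_n$. Moreover,
\begin{equation}\label{E:profiles}
\|\phi_n\|_\infty\leq C,\qquad|\phi_{n-1}|\geq c\ \text{ on }K_n,
\end{equation}
and
\begin{equation}\label{E:chin}
\phi_n^{2k}e_n=qe_n+(A-\lambda_n)\chi_n,\qquad\|\chi_n\|\leq C\Lambda_n^{-1}.
\end{equation}

\subsection{Above the threshold}
Write $F(u)=\iota|u|^{2k}u$. Its differential is
\begin{equation}\label{E:dF}
F'(v)w=\iota\big((k+1)|v|^{2k}w+kv^{k+1}\bar v^{k-1}\bar w\big).
\end{equation}
A \emph{solution} of~\eqref{E:NLS} is a function $u\in C([0,T];L^2)$ with $F(u)\in L^1(0,T;L^2)$ and
\[
u(t)=e^{-itA}u_0-i\int_0^te^{-i(t-\tau)A}\big(F(u)+f\big)(\tau)\,d\tau.
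\]
The following facts are standard and are recorded for comparison.

\begin{proposition}\label{P:above}
\begin{enumerate}[leftmargin=2em,label={\rm(\roman*)}]
\item There is at most one bounded solution.
\item Let $\nu<s\leq1$, $u_0\in H^s$ and $f\in L^1_tH^s$. There is a local solution in $C_tH^s$. It is locally Lipschitz in $(u_0,f)$ and continues as long as its $H^s$ norm is bounded.
\item If $k=1$, there is at most one solution in $C([0,T];H^\nu)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Gronwall's inequality in $L^2$ gives (i), and the contraction principle with~\eqref{E:product} gives (ii). For (iii) we use Yudovich's argument~\cite{Yud63}. Given two solutions, let $M=|u^1|+|u^2|$ and $y=\|u^1-u^2\|^2$. By H\"older's inequality and~\eqref{E:Lp},
\[
y'\leq C\int M^2|u^1-u^2|^2d\mu\leq C\|M\|_{L^{p+2}}^{2+4/p}y^{1-2/p}\leq Cp\,y^{1-2/p}.
\]
Thus $y(t)\leq(Ct)^{p/2}$ for all large $p$. It follows that $y=0$ for $t<1/C$, and we iterate.
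\end{proof}

\section{Below the threshold}\label{S:below}
\subsection{Non-uniqueness}
\begin{theorem}\label{T:main}
Let $k\geq1$, $\iota=\pm1$, $u_0\in H^2$, $0\leq\sigma<\nu$ and $\varepsilon>0$. There exist $0<T\leq\varepsilon$, a force $f$ with $\|f\|_{L^1(0,T;H^\sigma)}\leq\varepsilon$, and two solutions $u^1,u^2$ of~\eqref{E:NLS} on $[0,T]$ such that
\begin{enumerate}[leftmargin=2em,label={\rm(\roman*)}]
\item $f$, $u^1$, $u^2$, $F(u^1)$ and $F(u^2)$ belong to $C([0,T];H^s)$ for every $s<\nu$;
\item $f$, $u^1$ and $u^2$ belong to $C((0,T];H^1)$;
\item $u^1(t)\neq u^2(t)$ for every $t\in(0,T]$.
\end{enumerate}
In particular, the forced cubic equation has the uniqueness property in $C_tH^s$ if and only if $s\geq\nu$.
\end{theorem}

\begin{remark}
By (ii), the translates $u^i(\cdot+\tau)$ are finite energy solutions on $[0,T/2]$. As $\tau\downarrow0$, their data and forces have the same limit in $H^s\times L^1_tH^s$ for $i=1,2$, while the solutions have different limits. So the solution map has no continuous extension when $s<\nu$, and no uniqueness class can contain all limits of finite energy solutions.
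\end{remark}

From now on $c$ and $C$ are positive constants that may depend on $k$ and $u_0$ but not on $n$, and $n$ is large. Put $U(t)=e^{-itA}u_0$, so that $\|U\|_{H^2}+\|\partial_tU\|\leq C$. We look for
\[
u^1=U+v,\qquad u^2=U+v+w,\qquad f=(i\partial_t-A)v-F(U+v).
\]
Then $u^1$ solves the equation, and $u^2$ does so exactly when
\begin{equation}\label{E:w}
i\partial_tw=Aw+D,\qquad D:=F(U+v+w)-F(U+v).
\end{equation}
We are free to choose the \emph{background} $v$. Its parameters are
\[
\rho_n=\frac1{n!},\qquad B_n=n^{10},\qquad\epsilon_n=n^{-4},\qquad\ell_n=\epsilon_nB_n^{-2k},\qquad t_n=\sum_{m\geq n}m^5\ell_m.
\]
Note that $t_n\downarrow0$. The \emph{window} $I_n=[t_{n+1},t_n]$ is divided into $n^5$ \emph{slots} of length $\ell_n$. Fix $0\leq\beta\in C_c^\infty(0,1)$ with $\int\beta^{2k}=1$. On a slot $J=[t_*,t^*]$ let
\[
b(t)=B_n\,\beta\big((t-t_*)/\ell_n\big),\qquad\text{so that}\quad\int_Jb^{2k}dt=\epsilon_n.
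\]
Let $\Pi_n=\mathbf 1_{[0,n^4\Lambda_n]}(A)$ and $\gamma_n=(n^4\Lambda_n)^{-\nu/2}$. An \emph{amplifying pulse} on $J$ is a function
\[
v=b(t)\,e^{i\theta(t)-it\lambda_n}\phi_n,\qquad\theta'=-\iota(k+1)q\,b^{2k},
\]
with arbitrary initial phase $\theta(t_*)$. A \emph{transfer pulse} on $J$ is a function
\[
v=b(t)\,e^{i\vartheta}\big(P(t)+e^{i\alpha}\gamma_ny(t)\big),\qquad P(t)=e^{-it\lambda_{n-1}}\phi_{n-1},\quad y(t)=e^{-i(t-t_*)A}y_*,
\]
where $\alpha,\vartheta\in\mathbb R$, $y_*=\Pi_ny_*$ and $\|y_*\|\leq1$.

\medskip

A background on $I_n$ is \emph{admissible} if each slot carries zero or a pulse, and at most one slot carries a transfer pulse. By~\eqref{E:Bernstein} and~\eqref{E:profiles}, we then have $\|\gamma_ny\|_\infty\leq C$ and
\begin{equation}\label{E:vbounds}
\|v\|_\infty\leq Cb\leq CB_n,\qquad\|\partial_tv\|_\infty\leq\begin{cases}Cn^4\Lambda_nB_n&\text{on the transfer slot},\\ C\Lambda_nB_n&\text{elsewhere}.\end{cases}
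\end{equation}
The admissible backgrounds form a compact subset of $C^1(I_n;{\rm ran}\,\Pi_n)$, because this range is finite dimensional and the parameters vary in a compact set.

\medskip

The perturbation will pass through the sets
\[
\mathcal C_n=\big\{g\in H^1\colon\ \|g\|\leq\tfrac12\rho_n,\ \ \|g\|_{H^1}^2\leq\Lambda_n\rho_n^2,\ \ |\langle g,e_n\rangle|\geq n^{-9}\rho_n\big\}.
\]
Observe that $n^{-9}\rho_ne_n\in\mathcal C_n$. The core of the paper is the next statement, proved in Section~\ref{SS:step}.

\begin{proposition}\label{P:step}
For all large $n$ and every $g\in\mathcal C_n$ there is an admissible background on $I_n$ such that the solution of~\eqref{E:w} with $w(t_{n+1})=g$ exists on $I_n$ and satisfies
\[
w(t_n)\in\mathcal C_{n-1},\qquad\sup_{I_n}\|w\|_{H^1}^2\leq Cn\Lambda_n\rho_n^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $n_0$ be large and $T=t_{n_0}$. For $N>n_0$, start from an element of $\mathcal C_N$ at time $t_{N+1}$ and apply Proposition~\ref{P:step} on $I_N,I_{N-1},\dots,I_{n_0}$. This gives a pair $(v^N,w^N)$.

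On each fixed window, $v^N$ lies in a compact set, $w^N$ is bounded in $H^1$ and $\partial_tw^N$ is bounded in $H^{-1}$. The embedding $H^1\subset C(\SG)$ is compact. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges uniformly on every $I_n\times\SG$. The limit $v$ is admissible on every window, and the limit $w$ solves~\eqref{E:w} on $(0,T]$ with
\[
\sup_{I_n}\|w\|_{H^1}^2\leq Cn\Lambda_n\rho_n^2,\qquad|\langle w(t_{n+1}),e_n\rangle|\geq n^{-9}\rho_n.
\]
Since $\rho_n$ decays faster than any exponential, \eqref{E:product} shows that $w$ and $D$ tend to zero in $H^1$ as $t\downarrow0$. By Duhamel's formula, $w\in C([0,T];H^1)$ solves~\eqref{E:w} with $w(0)=0$, and $w\not\equiv0$.

It remains to estimate the force. Let $g$ be any of the functions
\[
v,\qquad(i\partial_t-A)v,\qquad F(U+v)-F(U).
\]
A pulse is a free solution times a scalar function of $t$, whose size and derivative are polynomial in $n$. Together with~\eqref{E:product} and~\eqref{E:vbounds}, this gives on $I_n$
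\[
\|g\|\leq n^C\Lambda_n^{-\nu/2},\qquad\|g\|_{H^1}\leq n^C\Lambda_n^{(1-\nu)/2}.
\]
By interpolation $\|g\|_{H^s}\leq n^C\Lambda_n^{(s-\nu)/2}$ for $0\leq s\leq1$, and this tends to zero when $s<\nu$. Also $F(U)\in C_tH^1$. Hence $u^1$ and $u^2$ are solutions with datum $u_0$, and (i) and (ii) hold. Moreover $\|f\|_{L^1(0,T;H^\sigma)}\leq C_\sigma T$, and we take $n_0$ so large that this and $T$ are at most $\varepsilon$.

Both solutions are bounded on compact subintervals of $(0,T]$, and they are not identical. Proposition~\ref{P:above}(i), used forwards and backwards in time, gives (iii). The last assertion follows from Proposition~\ref{P:above}(iii).
\end{proof}

\subsection{Key estimates on a window}
In this subsection and the next, we drop the index $n$ from $\rho_n$, $B_n$, $\epsilon_n$, $\ell_n$ and $\gamma_n$. The first lemma controls the energy of $w$ additively in terms of its $L^2$ norm. This keeps most of $w$ at frequencies near or below $\Lambda_n$, however fast it grows.

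\begin{lemma}\label{L:apriori}
Let $v$ be admissible and let $w$ solve~\eqref{E:w} with $w(t_{n+1})\in\mathcal C_n$. Let $J=[t_*,t^*]$ be a slot, and suppose that $\|w\|\leq2\rho$ at the left endpoints of $J$ and of all earlier slots. Then $w$ exists up to $t^*$, and on $J$:
\begin{enumerate}[leftmargin=2em,label={\rm(\roman*)}]
\item $\|w\|\leq3\rho$ and $\|w\|_{H^1}^2\leq Cn\Lambda_n\rho^2$;
\item $\|D\|\leq CB^{2k}\rho$ and $\|w-w_*\|\leq C\epsilon\rho$, where $w_*(t)=e^{-i(t-t_*)A}w(t_*)$;
\item $r:=D-F'(v)w$ satisfies $\int_J\|r\|\,dt\leq C\epsilon B^{-1}\rho$;
\item $\|D\|\leq C\rho$ if $v=0$ on $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the maximal initial subinterval of $[t_{n+1},t^*]$ on which $w$ exists and $\|w\|_{H^1}^2\leq n^2\Lambda_n\rho^2$. There we have $\|w\|_\infty\leq Cn\Lambda_n^{1/2}\rho\leq1$. Since $U$ is bounded,
\[
|D|\leq C(1+|v|)^{2k}|w|,\qquad|r|\leq C(1+|v|)^{2k-1}|w|.
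\]
As $\ell B^{2k}=\epsilon$, Gronwall's inequality on each slot gives $\|w\|\leq3\rho$ and then (ii)--(iv) on this subinterval.

Let $G(a)=\iota|a|^{2k+2}/(k+1)$ and $\mathcal G(a,w)=G(a+w)-G(a)-G'(a)w$. Then $\partial_{\bar w}\mathcal G=F(a+w)-F(a)$, and Taylor's formula gives
\[
|\mathcal G|\leq C(|a|+|w|)^{2k}|w|^2,\qquad|\nabla_a\mathcal G|\leq C(|a|+|w|)^{2k-1}|w|^2.
\]
Thus~\eqref{E:w} is Hamiltonian, with time-dependent energy
\[
\mathcal H(t)=\mathcal E(w,w)+\int\mathcal G(U+v,w)\,d\mu.
\]
The usual energy identity $\mathcal H'=\int\nabla_a\mathcal G\cdot\partial_t(U+v)\,d\mu$ is valid because $w,D\in C_tH^1$. Hence
\[
|\mathcal H'|\leq CB^{2k-1}\big(\|\partial_tv\|_\infty\|w\|^2+\|\partial_tU\|\,\|w\|_\infty\|w\|\big).
\]
By~\eqref{E:vbounds}, the transfer slot changes $\mathcal H$ by at most $Cn^4\epsilon\Lambda_n\rho^2=C\Lambda_n\rho^2$. Each of the at most $n^5$ other slots changes it by at most $C\epsilon\Lambda_n\rho^2$. Since $|\mathcal H-\mathcal E(w,w)|\leq CB^{2k}\rho^2$, we obtain $\|w\|_{H^1}^2\leq Cn\Lambda_n\rho^2$.

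For large $n$ this improves the bound assumed at the start. By continuity and Proposition~\ref{P:above}(ii) with $s=1$, the subinterval is all of $[t_{n+1},t^*]$.
\end{proof}

\subsection{Amplification and transfer}\label{SS:step}
An amplifying pulse is in parametric resonance with the mode $e_n$. The remaining modes are not computed. By~\eqref{E:chin}, their effect on this mode oscillates at a rate of order at least $\Lambda_n$.

\begin{lemma}\label{L:amplify}
Under the hypotheses of Lemma~\ref{L:apriori}, there is an amplifying pulse on $J$ for which
\[
|\langle w(t^*),e_n\rangle|\geq e^{kq\epsilon}|\langle w(t_*),e_n\rangle|-C\epsilon B^{-1}\rho.
\]
\end{lemma}
\begin{proof}
Set
\[
z=e^{it\lambda_n}\langle w,e_n\rangle,\qquad\zeta=e^{it\lambda_n}\langle w,\phi_n^{2k}e_n\rangle,\qquad h=e^{it\lambda_n}\langle w,\chi_n\rangle.
\]
By~\eqref{E:dF} and~\eqref{E:w},
\begin{align*}
iz'&=\iota b^{2k}\big((k+1)\zeta+ke^{2i\theta}\bar\zeta\big)+O(\|r\|),\\
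ih'&=e^{it\lambda_n}\big(\langle w,(A-\lambda_n)\chi_n\rangle+\langle D,\chi_n\rangle\big).
\end{align*}
From~\eqref{E:chin} and Lemma~\ref{L:apriori} we get
\[
\zeta=qz+ih'+O(B^{2k}\rho/\Lambda_n),\qquad|h|\leq C\rho/\Lambda_n.
\]
Let $\xi=e^{i\iota\pi/4-i\theta}z$, and choose $\theta(t_*)$ so that $\xi(t_*)=|z(t_*)|$. The equation for $\theta'$ cancels the term $\iota(k+1)qb^{2k}z$. If $\zeta$ were exactly $qz$ and $r$ were zero, we would have $\xi'=kqb^{2k}\bar\xi$. In general,
\[
({\rm Re}\,\xi)'=kqb^{2k}\,{\rm Re}\,\xi+{\rm Re}\,(\kappa h')+O\big(\|r\|+B^{4k}\rho/\Lambda_n\big),
\]
where $\kappa(t)$ is smooth and $|\kappa|+|\kappa'|\leq n^C$. Multiply by $\exp(-kq\int_{t_*}^tb^{2k})$, integrate over $J$, and integrate the term containing $h'$ by parts. This yields
\[
{\rm Re}\,\xi(t^*)\geq e^{kq\epsilon}|z(t_*)|-C\epsilon B^{-1}\rho-n^C\rho/\Lambda_n.
\]
The last term is negligible because $\Lambda_n$ grows exponentially.
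\end{proof}

Other components of $w$ may grow faster than the one along $e_n$, so we have no description of $w$ after amplification. The next lemma needs none. Any perturbation that grows must be partly concentrated on $K_n$, and a pulse built from the perturbation itself passes it to $e_{n-1}$.

\begin{lemma}\label{L:transfer}
Under the hypotheses of Lemma~\ref{L:apriori}, assume that all slots before $J$ carry amplifying pulses and that $\|w(t_*)\|\leq\rho$. Suppose that some amplifying pulse on $J$ gives
\begin{equation}\label{E:gain}
\|w(t^*)\|^2-\|w(t_*)\|^2\geq\frac{\rho^2}{2n^5}.
\end{equation}
Then this pulse can be replaced by a transfer pulse for which
\[
|\langle w(t^*),e_{n-1}\rangle|\geq cn^{-7}\rho.
\]
\end{lemma}
\begin{proof}
Take $y_*=\Pi_nw(t_*)/\rho$. The $H^1$ bound in Lemma~\ref{L:apriori}(i) gives
\begin{equation}\label{E:tail}
\|w_*(t)-\rho y(t)\|=\|(1-\Pi_n)w(t_*)\|\leq Cn^{-3/2}\rho.
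\end{equation}
The amplifying pulse is supported in $K_n$, so along it
\[
\frac{d}{dt}\|w\|^2\leq Cb^{2k}\|\mathbf 1_{K_n}w\|^2+2\|r\|\,\|w\|.
\]
Integrate over $J$ and use~\eqref{E:gain}, \eqref{E:tail}, Lemma~\ref{L:apriori}(ii) and (iii), and $n^{-5}=\epsilon/n$. We find
\begin{equation}\label{E:concentration}
\int_Jb^{2k}\|\mathbf 1_{K_n}y(t)\|^2dt\geq c\epsilon n^{-1}-C\epsilon n^{-3/2}\geq\frac c2\,\epsilon n^{-1}.
\end{equation}

Now use on $J$ the transfer pulse with parameters $(\alpha,\vartheta,y_*)$. This does not change $w(t_*)$, $w_*$ or $y$. Put $Z(t)=\Lambda_{n-1}^{\nu/2}\langle w(t),P(t)\rangle$, so that $|Z|=|\langle w,e_{n-1}\rangle|$. Since $P$ is a free solution, $iZ'=\Lambda_{n-1}^{\nu/2}\langle D,P\rangle$. By Lemma~\ref{L:apriori}(ii) and (iii),
\begin{equation}\label{E:Born}
iZ(t^*)=iZ(t_*)+\Lambda_{n-1}^{\nu/2}\int_J\langle F'(v)w_*,P\rangle\,dt+O(\epsilon^2\rho),
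\end{equation}
uniformly in $\alpha$ and $\vartheta$.

Multiply~\eqref{E:Born} by $e^{i\alpha}$ and average over $\alpha,\vartheta\in[0,2\pi]$. The term $Z(t_*)$ disappears. So does the term of~\eqref{E:dF} containing $\bar w_*$, because it carries the factor $e^{2i\vartheta}$. For the other term, the binomial theorem gives
\[
\frac1{2\pi}\int_0^{2\pi}e^{i\alpha}\big|P+e^{i\alpha}\gamma y\big|^{2k}d\alpha=\gamma\,Q\,P\bar y,
\]
where
\[
Q=\sum_{l=0}^{k-1}\binom kl\binom k{l+1}|P|^{2(k-1-l)}|\gamma y|^{2l}.
\]
The average of the middle term on the right of~\eqref{E:Born} is therefore
\begin{equation}\label{E:average}
\iota(k+1)\,\Lambda_{n-1}^{\nu/2}\gamma\int_Jb^{2k}\int Q|P|^2\,\bar y\,w_*\,d\mu\,dt.
\end{equation}
All terms of $Q$ are nonnegative. Hence~\eqref{E:profiles} gives $c\mathbf 1_{K_n}\leq k|P|^{2k}\leq Q|P|^2\leq C$. By~\eqref{E:tail} and~\eqref{E:concentration}, the real part of the double integral in~\eqref{E:average} is at least
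\[
c\epsilon n^{-1}\rho-C\epsilon n^{-3/2}\rho.
\]
Moreover $\Lambda_{n-1}^{\nu/2}\gamma=5^{-j\nu/2}n^{-2\nu}\geq cn^{-2}$. So~\eqref{E:average} has modulus at least $c\epsilon n^{-3}\rho=cn^{-7}\rho$, whereas the error in~\eqref{E:Born} is $O(n^{-8}\rho)$. Some choice of $(\alpha,\vartheta)$ thus satisfies the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:step}]
Start from $g$ and apply the pulses of Lemma~\ref{L:amplify}, slot after slot, until $\|w\|>\rho$ at the end of a slot. If $|\langle w,e_n\rangle|\geq n^{-9}\rho$ at the beginning of a slot, then the pulse multiplies this quantity by at least $1+kq\epsilon/2$, because $B^{-1}=n^{-10}$. Since
\[
\big(1+kq\epsilon/2\big)^{n^5}n^{-9}\rho\geq e^{cn}n^{-9}\rho>\rho,
\]
the process stops within the window.

During this process $\|w\|^2$ has increased by at least $3\rho^2/4$ in at most $n^5$ slots. One of these slots, say $J$, therefore satisfies~\eqref{E:gain}, and $\|w(t_*)\|\leq\rho$. Keep the pulses before $J$, use the transfer pulse of Lemma~\ref{L:transfer} on $J$, and set $v=0$ on the rest of the window.

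By Lemma~\ref{L:apriori}(ii), $\|w(t^*)\|\leq(1+C\epsilon)\rho$. By Lemma~\ref{L:apriori}(iv), applied successively to the remaining slots, $\|w\|$ and $|\langle w,e_{n-1}\rangle|$ afterwards change by at most $C|I_n|\rho\leq Cn^{-19}\rho$. In particular that lemma applies on the whole window. Since $\rho_{n-1}=n\rho$ and $\Lambda_n=5^j\Lambda_{n-1}$, for large $n$ we have
\begin{gather*}
\|w(t_n)\|\leq2\rho\leq\tfrac12\rho_{n-1},\qquad\|w(t_n)\|_{H^1}^2\leq Cn\Lambda_n\rho^2\leq\Lambda_{n-1}\rho_{n-1}^2,\\
|\langle w(t_n),e_{n-1}\rangle|\geq cn^{-8}\rho_{n-1}\geq(n-1)^{-9}\rho_{n-1}.
\end{gather*}
Hence $w(t_n)\in\mathcal C_{n-1}$.
\end{proof}

\subsection{The equation without force}
The profile $\phi$ also settles the conjecture of~\cite{ARS25}. The mechanism is the decoherence of two nearby standing waves, as in Burq, G\'erard and Tzvetkov~\cite{BGT02}.

\begin{theorem}\label{T:unforced}
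Let $f=0$, $k\geq1$, $\iota=\pm1$, $0\leq s<\nu$ and $\delta>0$. There are times $\tau_m\to0$ and solutions $u_m,\tilde u_m\in C([0,\tau_m];H^1)$ of~\eqref{E:NLS} such that, for large $m$,
\[
\|u_m(0)\|_{H^s}+\|\tilde u_m(0)\|_{H^s}\leq C\delta,\qquad\|u_m(\tau_m)-\tilde u_m(\tau_m)\|_{H^s}\geq c\delta,
\]
while $\|u_m(0)-\tilde u_m(0)\|_{H^s}\to0$. The constants $c,C$ do not depend on $\delta$.
\end{theorem}
\begin{proof}
For small $a>0$ let $\psi_a=a\phi-\iota a^{2k+1}\chi$ and $\Omega_a=\lambda+\iota qa^{2k}$. By~\eqref{E:chi} and~\eqref{E:product},
\[
\|(A-\Omega_a)\psi_a+F(\psi_a)\|_{H^1}\leq Ca^{4k+1}.
\]
The solution $W_a$ with datum $a\phi$ stays in $\mathcal O$ by uniqueness. Comparing it with $e^{-it\Omega_a}\psi_a$ by Gronwall's inequality gives
\begin{equation}\label{E:standing}
\|W_a(t)-ae^{-it\Omega_a}\phi\|_{H^1}\leq Ca^{2k+1}e^{Ca^{2k}t},
\end{equation}
as long as the right-hand side is at most $a$. Choose
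\[
a=m\,5^{-m/2k},\qquad\tilde a^{2k}=(1+m^{-1/2})a^{2k},\qquad\tau=\frac{\pi\sqrt m}{qa^{2k}}.
\]
Then $(\Omega_{\tilde a}-\Omega_a)\tau=\iota\pi$. For both amplitudes, the error in~\eqref{E:standing} is $o(a)$ on $[0,\tau]$. Hence $\|W_a(\tau)-W_{\tilde a}(\tau)\|_{H^s}\geq ca$.

Let $\mathcal W$ be a set of $\lceil\delta^23^m5^{-ms}m^{-2}\rceil$ words of length $m$. This number is at most $3^m$ for large $m$, and it tends to infinity because $s<\nu$. Put $\mathcal Sg=5^{m/2k}\sum_{\omega'\in\mathcal W}S_{\omega'}g$. The summands live on distinct cells, so Lemma~\ref{L:rescale} shows that
\[
u_m(t)=\mathcal SW_a(5^mt),\qquad\tilde u_m(t)=\mathcal SW_{\tilde a}(5^mt)
\]
are solutions. The same lemma gives, for $g\in\mathcal O\cap H^1$,
\[
\|\mathcal Sg\|_{H^s}^2\asymp5^{m/k}\,\#\mathcal W\,3^{-m}5^{ms}\|g\|_{H^s}^2\asymp(\delta/a)^2\|g\|_{H^s}^2.
\]
The claims follow with $\tau_m=5^{-m}\tau=\pi q^{-1}m^{1/2-2k}$.
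\end{proof}

\section{Conclusion and final remarks}\label{S:end}
Although its eigenvalues are uniformly separated, the gasket has no well-posedness theory for the forced NLS below the Sobolev embedding. The obstruction is slight in size: the pulses at frequency $\Lambda_n$ have amplitude only of order $(\log\Lambda_n)^{10}$.

\medskip

The proof uses neither spectral decimation nor an explicit eigenfunction. It rests on~\eqref{E:Bernstein} with $\nu<1$, on~\eqref{E:product} and on Lemma~\ref{L:rescale}, so it should apply to other symmetric fractals covered by~\cite{BK97}.

\medskip

Two questions remain. The first is uniqueness at the endpoint $s=\nu$ when $k\geq2$. The second is uniqueness below $\nu$ when $f=0$. The force switches each pulse on, sets its phase and switches it off. Without a force, the pulses would have to be present in the datum and would persist after their window. Controlling them for longer times seems to require information on the resonances $\lambda+\lambda'=\lambda''+\lambda'''$ between eigenvalues, a finer question than the minimal gap.

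\end{document}
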